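\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathsf{N}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\ig}{\mathfrak{i}}
\newcommand{\mca}{\mathcal{M}}
\newcommand{\kca}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\RS}{\sigma_{\operatorname{Ric}}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\ddt}{\tfrac{{\rm d}}{{\rm d}t}\big|_{0}\,}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teointro}{Theorem}
\renewcommand{\theteointro}{\Alph{teointro}}

\title[Ricci signatures of nilmanifolds]{A short proof of the Ricci signature theorem for nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
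We give a short and elementary proof of the theorem of Arroyo and Lafuente which lists the signatures of the Ricci curvature of left-invariant metrics on a nilpotent Lie group. Each signature is obtained by minimising an explicit function on a compact set of metrics. The critical point equation prescribes the relevant Ricci eigenvalues exactly.
\end{abstract}

\maketitle

\section{Introduction}

Which signs can the principal Ricci curvatures of a left-invariant metric on a given Lie group have? Milnor answered this question in dimension three, and showed that on a non-abelian nilpotent group both signs are always present \cite{Mln}. In this article we are concerned with the complete answer for nilpotent groups.

Let $\N$ be a connected nilpotent Lie group of dimension $n$. Denote its Lie algebra by $\ngo$, the center of $\ngo$ by $\zg$, and the derived algebra by $\dg := [\ngo,\ngo]$. Put
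\[
 z := \dim(\zg\cap\dg), \quad a := \dim\zg - z, \quad m := \dim\dg - z, \quad u := n - \dim(\zg+\dg),
\]
so that $n = u+a+m+z$. The signature $(s^-,s^0,s^+)$ of the Ricci curvature counts the negative, zero and positive eigenvalues of the Ricci endomorphism. These eigenvalues, which we call \emph{Ricci eigenvalues}, are always counted with multiplicity. We write $\RS(\N)$ for the set of signatures attained by left-invariant Riemannian metrics on $\N$.

\begin{teointro}[Arroyo--Lafuente \cite{AL}]\label{thm_main}
A triple $(s^-,s^0,s^+)\in\ZZ_{\geq 0}^3$ with sum $n$ belongs to $\RS(\N)$ if and only if
\begin{equation}\label{eqn_main}
 s^- \geq u+r, \qquad s^0 \geq a-r, \qquad s^+ \geq z+r
\end{equation}
for some integer $r$ with $0\leq r\leq\min(a,m)$.
\end{teointro}

Our purpose is to give a simpler proof. The existence part will follow from a more precise statement, in which the eigenvalues themselves are prescribed. Set
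\[
 p := \dim(\ngo/\dg) = u+a, \qquad q := \dim\zg = z+a, \qquad k := p+q.
\]

\begin{teointro}\label{thm_eigen}
Suppose that $k\leq n$, and let $\lambda_{k+1},\ldots,\lambda_n\in\RR$ be arbitrary. Then $\N$ has a left-invariant metric whose Ricci eigenvalues are $\lambda_{k+1},\ldots,\lambda_n$, together with $p$ negative and $q$ positive numbers.
\end{teointro}

Before \cite{AL}, the set $\RS(\N)$ had been computed in dimension four by Kremlev and Nikonorov \cite{KN09}, and in dimension five by Kremlev \cite{Krm}. Djiadeu Ngaha, Boucetta and Wouafo Kamga \cite{DBW16} obtained the restrictions \eqref{eqn_main} with $s^+\geq z$ in place of the last one, and conjectured that there are no others. For certain algebras with a nice basis they realised all these signatures by means of a Schur complement and the inverse function theorem. Arroyo and Lafuente corrected the conjecture and settled the general case. They first minimise the norm of the Lie bracket on a closed orbit of a non-reductive group, which gives a metric of signature $(u,a+m,z)$. They then linearise the Ricci curvature at that metric, show that a projection of the linearisation is onto by excluding certain symmetric derivations, and apply the implicit function theorem to a Schur complement. For $r>0$ an off-diagonal block has to be prescribed as well.

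The proof given here does without this entire second stage. We fix the metric on a set of generators and on the center, and minimise
\[
 \tfrac18\,\big\Vert[\cdot,\cdot]\big\Vert_g^2 \;-\; \sum_{j>k}\lambda_j\log\ell_j(g),
\]
where the $\ell_j(g)$ are the lengths produced by the Gram--Schmidt process from a fixed basis. The vanishing of the first derivative says precisely that the $j$-th Gram--Schmidt vector is a Ricci eigenvector with eigenvalue $\lambda_j$. Negative, zero and positive eigenvalues are thus obtained at the same time, and all values of $r$ are treated alike. The necessity of \eqref{eqn_main} also becomes shorter than in \cite[Lemma 2.3]{AL}, because all $z+r$ positive directions can be found inside the center.

Two ideas are borrowed. Minimising the norm of the bracket with generators and center held fixed is due to \cite{AL}, and our proof of compactness (Lemma \ref{lem_compact}) is the argument of \cite[Lemma 4.2]{AL}, rewritten for scalar products. Twisting a norm by a character of the triangular group, here $\prod\ell_j^{\lambda_j}$, in order to prescribe a spectrum is a known device in operator and tensor scaling \cite{Fra18,BFG18}, related to the shifting trick for moment polytopes \cite{Bri87}. We use no results from these works: apart from linear algebra and calculus, we only assume the standard formula \eqref{eqn_Ric} for the Ricci curvature.

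Section \ref{sec_Ric} draws two consequences from that formula. In Section \ref{sec_compact} we introduce the metrics over which we minimise. Theorem \ref{thm_eigen} is proved in Section \ref{sec_min}, and Theorem \ref{thm_main} is deduced in Section \ref{sec_proof}.

\section{The Ricci curvature and the norm of the bracket}\label{sec_Ric}

We identify left-invariant metrics on $\N$ with scalar products $g$ on $\ngo$. If $X_1,\ldots,X_n$ is a $g$-orthonormal basis, then by \cite[7.38]{Bss} and nilpotency,
\begin{equation}\label{eqn_Ric}
\begin{aligned}
 \Ric_g(X,Y) = &-\tfrac12\sum_{\alpha} g\big([X,X_\alpha],[Y,X_\alpha]\big)\\
 &+\tfrac14\sum_{\alpha,\beta} g\big([X_\alpha,X_\beta],X\big)\,g\big([X_\alpha,X_\beta],Y\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem_bounds}
Let $g$ be a scalar product on $\ngo$ and $b := \dim(\zg\cap\dg^\perp)$. Then the signature of $\Ric_g$ satisfies $s^-\geq p-b$, $s^0\geq b$ and $s^+\geq q-b$.
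\end{lemma}

\begin{proof}
The first sum in \eqref{eqn_Ric} vanishes if $X\in\zg$, and the second if $X\in\dg^\perp$. For $Y=X$ they are sums of squares, and vanish only in these cases. Hence $\zg\cap\dg^\perp$ lies in the radical of $\Ric_g$, and $\Ric_g$ is negative definite on any complement of $\zg\cap\dg^\perp$ in $\dg^\perp$ and positive definite on any complement of it in $\zg$.
\end{proof}

Next, consider the normalised squared norm of the bracket,
\[
 E(g) := \tfrac18\sum_{\alpha,\beta}\big|[X_\alpha,X_\beta]\big|_g^2 .
\]
It does not depend on the orthonormal basis, and is a smooth function of $g$. Its first variation is well known (cf.~\cite[Prop.~3.5]{Lau06}); we include the computation.

\begin{lemma}\label{lem_variation}
Fix indices $i,j$, possibly equal. For small $t$, replace $X_j$ by $X_j+tX_i$, keep the other basis vectors, and let $g_t$ be the scalar product making the new basis orthonormal. Then $\ddt E(g_t) = -\Ric_g(X_i,X_j)$.
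\end{lemma}

\begin{proof}
On passing to the new basis, only the $i$-th coordinate of a vector $W=\sum w_\alpha X_\alpha$ changes, and it becomes $w_i - tw_j + O(t^2)$. Thus $\ddt |W|_{g_t}^2 = -2w_iw_j$. Since $X_j$ can occur in either slot of the bracket, we get
\begin{align*}
 8\,\ddt E(g_t) = {}& 4\sum_\alpha g\big([X_i,X_\alpha],[X_j,X_\alpha]\big)\\
 &- 2\sum_{\alpha,\beta} g\big([X_\alpha,X_\beta],X_i\big)\,g\big([X_\alpha,X_\beta],X_j\big),
\end{align*}
which equals $-8\Ric_g(X_i,X_j)$ by \eqref{eqn_Ric}.
\end{proof}

\section{Compact sets of metrics}\label{sec_compact}

In this section and the next we assume that $k=p+q\leq n$. Then $\dg$ and $\zg$ both have codimension at least $p$. As a real vector space is not the union of two proper subspaces, we can choose, one at a time, vectors $e_1,\ldots,e_p$ which are linearly independent modulo $\dg$ and also modulo $\zg$. Append a basis $e_{p+1},\ldots,e_k$ of $\zg$, and complete to a basis $e_1,\ldots,e_n$ of $\ngo$. Note that
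\begin{equation}\label{eqn_span}
 \ngo = \vspan(e_1,\ldots,e_p)\oplus\dg .
\end{equation}
We will work in the set
\[
 \mca := \{\text{scalar products on $\ngo$ for which $e_1,\ldots,e_k$ are orthonormal}\}.
\]

\begin{lemma}\label{lem_signs}
Every $g\in\mca$ has at least $p$ negative and at least $q$ positive Ricci eigenvalues.
\end{lemma}

\begin{proof}
A vector in $\zg\cap\dg^\perp$ is orthogonal to $e_1,\ldots,e_p$ and to $\dg$, so it is zero by \eqref{eqn_span}. Now apply Lemma \ref{lem_bounds} with $b=0$.
\end{proof}

\begin{lemma}\label{lem_compact}
For every $C>0$ the set $\kca := \{g\in\mca : E(g)\leq C\}$ is compact.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, every $g\in\kca$ satisfies
\begin{equation}\label{eqn_submult}
 \big|[X,Y]\big|_g^2 \leq 8C\,|X|_g^2\,|Y|_g^2, \qquad X,Y\in\ngo.
\end{equation}
Let $\ngo^1:=\ngo$ and $\ngo^{s+1}:=[\ngo,\ngo^s]$. Modulo $\ngo^{s+1}$, an iterated bracket of $s$ vectors depends only on their classes modulo $\dg$. By \eqref{eqn_span} and nilpotency, $\ngo$ therefore has a basis consisting of $e_1,\ldots,e_p$ and iterated brackets of them. As $e_1,\ldots,e_p$ are unit vectors, \eqref{eqn_submult} bounds the lengths of the vectors in this basis uniformly for $g\in\kca$. So $\kca$ is bounded in the space of symmetric bilinear forms on $\ngo$.

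Let $g$ be a form in the closure of $\kca$. It is positive semi-definite, makes $e_1,\ldots,e_k$ orthonormal, and satisfies \eqref{eqn_submult}. Hence its radical $\ig=\{X : g(X,X)=0\}$ is an ideal with $\ig\cap\zg=0$. If $\ig$ were non-zero, the last non-zero term of the sequence $\ig,\ [\ngo,\ig],\ [\ngo,[\ngo,\ig]],\ldots$ would lie in $\ig\cap\zg$. Thus $\ig=0$, so that $g\in\mca$, and $g\in\kca$ by continuity of $E$.
\end{proof}

\section{Minimisers and eigenvalues of the Ricci curvature}\label{sec_min}

Let $V_j:=\vspan(e_1,\ldots,e_j)$, with $V_0:=0$, and let $\ell_j(g)>0$ be the $g$-distance from $e_j$ to $V_{j-1}$. This is a continuous function of $g$. The Gram--Schmidt process turns $e_1,\ldots,e_n$ into a $g$-orthonormal basis $X_1,\ldots,X_n$ with
\begin{equation}\label{eqn_GS}
 \vspan(X_1,\ldots,X_j)=V_j, \qquad e_j\in\ell_j(g)\,X_j+V_{j-1}.
\end{equation}
If $g\in\mca$, then $X_j=e_j$ for $j\leq k$.

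\begin{proof}[Proof of Theorem \ref{thm_eigen}]
Let $g_*\in\mca$ be the scalar product for which $e_1,\ldots,e_n$ are orthonormal, and put
\[
 \kca:=\{g\in\mca : E(g)\leq E(g_*)+1\}, \qquad P(g):=\sum_{j>k}\lambda_j\log\ell_j(g).
\]
The Ricci eigenvalues, listed in increasing order, depend continuously on $g$. By Lemmas \ref{lem_signs} and \ref{lem_compact} there is thus a $\delta>0$ such that every $g\in\kca$ has
\begin{equation}\label{eqn_gap}
 \text{at least $p$ Ricci eigenvalues $\leq-\delta$, and at least $q$ which are $\geq\delta$.}
\end{equation}
Multiplying a metric by $c>0$ divides its Ricci eigenvalues by $c$. It is therefore enough to prove the theorem after multiplying all the $\lambda_j$ by one small positive number. Since $\kca$ is compact, and neither $\kca$ nor $\delta$ depends on the $\lambda_j$, we may assume that
\[
 |\lambda_j|<\delta \ \text{ for all } j>k, \qquad\text{and}\qquad |P|<1 \ \text{ on } \kca.
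\]

Let $g$ be a minimiser of $E-P$ on $\kca$. Comparing with $g_*$, where $P$ vanishes, gives
\[
 E(g)\leq E(g_*)+P(g)<E(g_*)+1 .
\]
So $\kca$ contains a neighbourhood of $g$ in $\mca$, and $g$ is a local minimiser of $E-P$ on $\mca$.

Let $X_1,\ldots,X_n$ be the Gram--Schmidt basis of $g$. Fix $j>k$ and $i\leq j$, and let $g_t$ be as in Lemma \ref{lem_variation}. Replacing $X_j$ by $X_j+tX_i$ does not affect the first $k$ basis vectors, so $g_t\in\mca$. The new basis spans the same flag $V_1\subset\cdots\subset V_n$, and its $j$-th vector is congruent to $(1+t\delta_{ij})X_j$ modulo $V_{j-1}$, where $\delta_{ij}$ is the Kronecker symbol. By \eqref{eqn_GS} we have $\ell_j(g_t)=\ell_j(g)/(1+t\delta_{ij})$, while $\ell_\alpha(g_t)=\ell_\alpha(g)$ for $\alpha\neq j$. Lemma \ref{lem_variation} now gives
\[
 0=\ddt (E-P)(g_t) = -\Ric_g(X_i,X_j)+\lambda_j\delta_{ij}.
\]
If instead $i>j>k$, the same equation with $i$ and $j$ exchanged shows that $\Ric_g(X_i,X_j)=0$. Hence for each $j>k$ the vector $X_j$ is an eigenvector of the Ricci endomorphism, with eigenvalue $\lambda_j$.

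These $n-k$ eigenvalues lie in $(-\delta,\delta)$. By \eqref{eqn_gap}, the remaining $k=p+q$ consist of $p$ negative and $q$ positive ones.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Let $\ngo$ again be an arbitrary nilpotent Lie algebra. Given a scalar product $g$, the subspaces $\zg\cap\dg^\perp$ and $\zg\cap\dg$ of $\zg$ intersect trivially, so $b=\dim(\zg\cap\dg^\perp)\leq a$. Put $r:=a-b$, so that $0\leq r\leq a$. The inequalities of Lemma \ref{lem_bounds} are then exactly \eqref{eqn_main}. Their sum reads $n\geq u+a+z+r$, that is, $r\leq m$.

Conversely, let $(s^-,s^0,s^+)$ have sum $n$ and satisfy \eqref{eqn_main} for some $0\leq r\leq\min(a,m)$. Then
\[
 (s^-,s^0,s^+)=(u+r,\,a-r,\,z+r)+(m^-,m^0,m^+),
\]
where $m^-,m^0,m^+\geq0$ have sum $m-r$. Choose a subspace $\ag\subset\zg$ of dimension $a-r$ with $\ag\cap\dg=0$, and a complement $\ngo'$ of $\ag$ in $\ngo$ containing $\dg$. Then $\ngo=\ag\oplus\ngo'$ is a direct sum of ideals, and $\ngo'$ has derived algebra $\dg$ and center $\zg\cap\ngo'$. The numbers $p$, $q$ and $n-k$ for $\ngo'$ are therefore
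\[
 p'=u+r, \qquad q'=z+r, \qquad \dim\ngo'-p'-q'=m-r\geq0 .
\]
Apply Theorem \ref{thm_eigen} to $\ngo'$, prescribing the eigenvalues $-1$, $0$, $1$ with multiplicities $m^-$, $m^0$, $m^+$. This gives a scalar product on $\ngo'$ with Ricci signature $(u+r+m^-,\,m^0,\,z+r+m^+)$. Extend it to $\ngo$ so that $\ag\perp\ngo'$. By \eqref{eqn_Ric} the Ricci curvature on $\ngo'$ is unchanged and $\ag$ lies in its radical, so the signature is $(s^-,s^0,s^+)$. \qed

\end{document}
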